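\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\A}{\mathbb{A}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\Qlbar}{\overline{\Q}_l}
\newcommand{\Gal}{\operatorname{Gal}}
\newcommand{\Ind}{\operatorname{Ind}}
\newcommand{\BC}{\operatorname{BC}}
\newcommand{\HT}{\operatorname{HT}}
\newcommand{\WD}{\operatorname{WD}}
\newcommand{\rec}{\operatorname{rec}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Frob}{\operatorname{Frob}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\Fss}{\text{\rm F-ss}}

\newtheorem{ithm}{Theorem}
\renewcommand{\theithm}{\Alph{ithm}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\begin{document}

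\title{Irregular automorphic inductions as $l$-adic limits}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Automorphic induction from a non-CM field produces algebraic automorphic
representations whose weights can have arbitrarily large multiplicity. We show
that every soluble induction of a regular algebraic cusp form becomes, over an
auxiliary extension, an $l$-adic limit of regular algebraic cusp forms of fixed
level. We also show that, if the approximating forms have Galois
representations, then local-global compatibility passes to the limit. This
includes the de Rham property and the monodromy operator at places dividing $l$.
\end{abstract}

\maketitle

\section*{Introduction.}

We prove the following theorem (see Theorem \ref{main} and Corollary
\ref{maincor}).

\begin{ithm}\label{A}
Let $E/F$ be a soluble Galois extension of number fields of degree $d$, let
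$\pi$ be a regular algebraic cuspidal automorphic representation of
$GL_n(\A_E)$, and let $\Pi$ be its automorphic induction to $GL_{nd}(\A_F)$.
Let $l$ be a prime. There are a finite extension $F'/F$, linearly disjoint from
any given finite extension, and regular algebraic cuspidal automorphic
representations $\Pi_1,\Pi_2,\dots$ of $GL_{nd}(\A_{F'})$, all of the same
conductor, with the following properties.
\begin{enumerate}
\item As $k\to\infty$, the Hecke eigenvalues and the weights of $\Pi_{l^k}$
converge $l$-adically to those obtained from $\Pi$ by restricting its local
parameters to $F'$. In particular the latter eigenvalues define a point of the
Hecke algebra of completed cohomology.
\item If the $\Pi_j$ have $l$-adic Galois representations, then so does the
limit. If these satisfy local-global compatibility at a finite place of $F'$,
which may divide $l$, then so does the limit.
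\end{enumerate}
\end{ithm}

Here local-global compatibility includes the monodromy operator and, above $l$,
the de Rham property and the Hodge--Tate numbers. Part (1) is unconditional.

For conjugate self-dual regular algebraic cusp forms over CM fields,
compatibility at $l=p$ was proved by Barnet-Lamb, Gee, Geraghty and Taylor
\cite{blggt} and completed by Caraiani \cite{car}. Without self-duality the
Galois representations were constructed in \cite{hltt} and \cite{scholze}, and
compatibility at $l=p$ up to semisimplification is proved in \cite{ahtw}. The
larger aim is to remove the hypotheses that the field be CM and the weight be
regular, and these two hypotheses are linked. If $F$ is the maximal CM or
totally real subfield of $E$, then the weights of $\pi$ at an embedding of $E$
depend only on its restriction to $F$ (see \cite[\S2.4]{pat}), so every weight of
$\Pi$ has multiplicity $d$. Coherent cohomology gives congruences between
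irregular and regular forms when the form is suitably self-dual and the
multiplicities are at most $2$ (see \cite{gk}, \cite{fp}). Theorem \ref{A}
gives such congruences for inductions, with no self-duality hypothesis and no
bound on $d$.

This falls well short of that larger aim. The field $F'$ is in general not CM,
so the hypothesis of part (2) is not known, and we construct no new Galois
representation unconditionally. We are not able to descend the limit from $F'$
to a CM field, which is the step that would bring it within reach of
\cite{scholze}.

The proof, like that of \cite{blggt}, uses an extension which need not be
Galois but has soluble normal closure. Suppose first that $E$ is generated over
$F$ by a CM field. Twisting $\pi$ by a Hecke character $\chi$ of that field
before inducing separates the weights, and $\chi^{l^k}$ tends to $1$. This
device is standard. It underlies Hida's work on induction in families
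\cite{hida} and Harris' tensor product trick \cite{harris}. In general $E$ has
too few algebraic Hecke characters for it to work (compare \cite{cm}). We
therefore realize $\Gal(E/F)$ a second time, inside the Galois group of a CM
field $K$, and take $F'$ to be the fixed field of the diagonal in $EK$. Then
$EF'=KF'$, and we are back in the first case. This is the field crossing
argument familiar from the proof of the Chebotarev density theorem.

Part (2) does not follow from a limiting argument, since neither the de Rham
property nor the rank of the monodromy operator is preserved by limits of
unbounded weight. Instead we show that the Galois representations of the
$\Pi_j$ are themselves induced from twists of one representation. This is a
variant, for several characters, of the separation argument of
\cite[\S7]{hltt}.

\subsection*{Notation and terminology.}

We follow the normalizations of \cite{blggt}. Thus $\Frob$ is a geometric
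Frobenius, $\rec$ is the local Langlands correspondence, $\WD$ is the associated
Weil--Deligne representation, and the cyclotomic character has Hodge--Tate
number $-1$. We write $G_M$ and $W_M$ for absolute Galois groups and Weil
groups. We fix $\imath:\Qlbar\cong\C$ and use it to identify these fields.
Galois representations are continuous.

\section{Algebraic automorphic representations}

Let $M$ be a number field and $\pi$ an isobaric automorphic representation of
$GL_n(\A_M)$. For each place $v$ of $M$ set
\[ \phi_v(\pi)=\rec(\pi_v\otimes|\det|^{(1-n)/2}). \]
Suppose that $\tau:M\hookrightarrow\C$ induces $v$, and extend it to identify
$\overline{M}_v$ with $\C$. The restriction of $\phi_v(\pi)$ to $\C^\times$ is a
sum of characters $z\mapsto z^{-h_i}\bar z^{-h'_i}$, and we write
$\HT_\tau(\pi)$ for the multiset $\{h_1,\dots,h_n\}$. We call $\pi$
\emph{algebraic} if all these multisets consist of integers, and \emph{regular}
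if none has a repeated element. We will use the following known results.

\begin{itemize}
\item[(a)] Let $M'/M$ be cyclic of prime degree. There are operations
$\BC_{M'/M}$ and $\Ind_{M'}^M$ on isobaric representations which correspond,
at every place, to restriction and induction of the parameters $\phi_v$. (Our
$\Ind$ is thus the usual automorphic induction twisted by a power of $|\det|$.)
The base change of a cuspidal $\pi$ is cuspidal unless
$\pi\cong\pi\otimes\eta$ for a non-trivial character $\eta$ of $\Gal(M'/M)$. The
induction of a cuspidal $\pi'$ is cuspidal unless $\pi'$ is
$\Gal(M'/M)$-invariant. (See \cite[Chapter 3]{ac}, \cite{hen} and
\cite[Lemma VII.2.6]{ht}.) By iteration both operations are defined for soluble
Galois extensions.

\item[(b)] Let $M$ be totally imaginary and $\pi$ regular algebraic and
cuspidal. Then $\pi^\infty$ is defined over a number field. For each neat $U$
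with $(\pi^\infty)^U\neq0$, the Hecke eigenvalues of $\pi$ occur in the
cohomology of
\[ X_U=GL_n(M)\backslash GL_n(\A_M)/UU_\infty\R_{>0} \]
with coefficients in an algebraic representation. Here $U_\infty$ is a maximal
compact subgroup at infinity. (See \cite[\S3.5]{clozel}.) The Hecke operators
away from $l$ preserve an $l$-adic lattice in this cohomology. So at unramified
places $v\nmid l$ the characteristic polynomial of $\phi_v(\pi)(\Frob_v)$ is
$l$-adically integral.

\item[(c)] An algebraic Hecke character $\chi$ of $M$ has an associated
character $\mu:G_M\to\Qlbar^\times$. It is de Rham above $l$, with
$\HT_\tau(\mu)=\HT_\tau(\chi)$, and $\WD(\mu|_{G_{M_v}})\cong\phi_v(\chi)$ for
every finite $v$. (See \cite[\S A.2]{blggt1}.)
\end{itemize}

Let $\Pi$ be an algebraic isobaric representation of $GL_m(\A_M)$, let
$R:G_M\to GL_m(\Qlbar)$ be semisimple, and let $v$ be a finite place. We say
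that $R$ and $\Pi$ are \emph{compatible at $v$} if
\[ \WD(R|_{G_{M_v}})^{\Fss}\cong\phi_v(\Pi), \]
where for $v|l$ we also require that $R|_{G_{M_v}}$ be de Rham, with
$\HT_\tau(R)=\HT_\tau(\Pi)$ for all $\tau:M\hookrightarrow\Qlbar$ inducing $v$.
We say that $R$ is \emph{attached} to $\Pi$ if they are compatible at all but
finitely many places.

The precise form of Theorem \ref{A} is the following.

\begin{thm}\label{main}
Let $E/F$ be a soluble Galois extension of number fields of degree $d$, let
$F^{\rm av}/F$ be a finite extension, and let $\pi$ be a regular algebraic
cuspidal automorphic representation of $GL_n(\A_E)$. Set $m=nd$ and
$\Pi=\Ind_E^F\pi$. There is a totally imaginary finite extension $F'/F$ with
soluble normal closure, linearly disjoint from $EF^{\rm av}$, and there are
algebraic isobaric representations $\Pi_j$ of $GL_m(\A_{F'})$, for $j\geq0$,
with the following properties.
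\begin{enumerate}
\item For every place $u$ of $F'$, lying above the place $v$ of $F$, the
parameter $\phi_u(\Pi_0)$ is the restriction of $\phi_v(\Pi)$ to $F'_u$.
\item For $j\geq1$, the representation $\Pi_j$ is regular and cuspidal.
\item For every finite $u$, the restriction of $\phi_u(\Pi_j)$ to inertia,
together with its monodromy operator, is independent of $j$.
\item There are a finite extension of $\Q_l$, with ring of integers $\cO$, and
a finite set $S$ of places of $F'$, such that for $u\notin S$ the characteristic
polynomials $P_{u,j}$ of $\phi_u(\Pi_j)(\Frob_u)$ lie in $\cO[X]$ and
\[ P_{u,l^k}\equiv P_{u,0}\pmod{l^k}\qquad(k\geq1). \]
Moreover $\HT_\tau(\Pi_{l^k})\equiv\HT_\tau(\Pi_0)\pmod{l^k}$ for all $\tau$.
\item Suppose that for every $j\geq1$ there is a representation $R_j$ attached
to $\Pi_j$. Then there is a representation $R_0$ attached to $\Pi_0$. If $u$ is
a finite place at which $R_j$ and $\Pi_j$ are compatible for $1\leq j\leq d$,
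then $R_0$ and $\Pi_0$ are compatible at $u$.
\end{enumerate}
\end{thm}

\begin{cor}\label{maincor}
After enlarging $\cO$ and $S$, there is a compact open subgroup
$U^l\subset GL_m(\A_{F'}^{\infty,l})$ with the following property. For every
$k\geq1$ there are a compact open subgroup $U_l$ of $GL_m(F'\otimes\Q_l)$ and a
class in $H^*(X_{U^lU_l},\cO/l^k)$, with annihilator exactly $l^k\cO$, on which
the Hecke operators outside $S$ act by the eigenvalues of $\Pi_0$.
\end{cor}

\begin{proof}
By (3) the $\Pi_j$ all have the same conductor, so they all have fixed vectors
under a single neat $U^l$. Enlarge $S$ so that it contains the places above $l$
and $U^l$ is maximal outside it. Enlarge $\cO$ so that its fraction field
contains all the conjugates of $F'$.

By (2) and (b), for all small $U_l$ the eigenvalues of $\Pi_{l^k}$ occur in some
$H[1/l]$, where $H=H^i(X_{U^lU_l},\cV)$ and $\cV$ is the local system of a fixed
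$\cO$-lattice in an algebraic representation. Take $U_l$ so small that
$\cV/l^k$ is constant. Let $\overline H$ be the torsion-free quotient of $H$. It
is a lattice in $H[1/l]$, so it has a Hecke equivariant quotient which is free
of rank one with these eigenvalues. By the universal coefficient theorem,
$\operatorname{Hom}_\cO(H,\cO)$ is the torsion-free quotient of a homology
group. To avoid torsion we argue in the same way directly in cohomology. Choose
an eigenvector in $\overline H$ which is not divisible by a uniformizer, and lift
it to $x\in H$. Choose $e\geq0$ such that $l^e$ kills the torsion of $H$. Then
$l^ex$ is an eigenvector in $H$ of infinite order, so the eigenvalues of
$\Pi_{l^k}$ occur in $H$, and their reduction modulo $l^k$ occurs on the free
rank one $\cO/l^k$-submodule of $\overline H/l^k$ spanned by $x$.

Now $\overline H/l^k$ is Hecke equivariantly isomorphic to the $l^k$-torsion of
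$H\otimes\Q_l/\Z_l$, which is a submodule of
$H^i(X_{U^lU_l},\cV\otimes\Q_l/\Z_l)$. It is also a quotient of $H/l^k$, and
\[ H/l^k\hookrightarrow H^i(X_{U^lU_l},\cV/l^k)
   \cong H^i(X_{U^lU_l},\cO/l^k)^{\oplus\operatorname{rank}\cV}. \]
Here and in the statement, a class means an element of a Hecke subquotient of a
finite sum of copies of $H^*(X_{U^lU_l},\cO/l^k)$. The image of $x$ is such a
class, and by (4) its eigenvalues are those of $\Pi_0$.
\end{proof}

In particular, any Hecke operator which kills $H^*(X_{U^lU_l},\cO/l^k)$ has
eigenvalue on $\Pi_0$ divisible by $l^k$. The eigenvalues of $\Pi_0$ therefore
extend continuously to the inverse limit, over $U_l$ and $k$, of the Hecke
algebras of these groups. This is the meaning of the last assertion of Theorem
\ref{A}(1).

\section{The case of an extension generated by a CM field}

Throughout this section $L/F'$ is a soluble Galois extension of number fields,
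with group $\Gamma$ of order $d$. We suppose that $L=F'K$, where $K$ is a CM
field and $F'\cap K$ contains an imaginary quadratic field $K_0$. We let $\pi_L$
be a regular algebraic cuspidal automorphic representation of $GL_n(\A_L)$, and
set $m=nd$.

Fix an embedding of $K_0$ in $\C$, and choose distinct integers $a_\tau$ for the
embeddings $\tau$ of $K$ extending it. Set $a_{\bar\tau}=-a_\tau$. If $x$ is a
unit of $K$ then $x/\bar x$ is a root of unity. So, after multiplying all the
$a_\tau$ by a positive integer, the character $x\mapsto\prod_\tau
\tau(x)^{-a_\tau}$ of $(K\otimes\R)^\times$ is trivial on units. It then extends
to an everywhere unramified Hecke character of $K$. Let $\chi$ be the composite
of this character with the norm from $L$, and let $\mu$ be the corresponding
character of $G_L$. For an embedding $\tau$ of $L$ write $a_\tau=a_{\tau|_K}$,
so that $\HT_\tau(\chi)=\{a_\tau\}$.

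Distinct embeddings of $L$ which agree on $F'$ are distinct on $K$ and agree on
$K_0$. They therefore have distinct $a_\tau$. Replacing $\chi$ by a power, we
may assume that:
\begin{itemize}
\item $\mu$ takes values in $1+2l\cO$, where $\cO$ is the ring of integers of a
finite extension of $\Q_l$ containing the field of definition of
$\pi_L^\infty$;
\item if $\tau\neq\tau'$ agree on $F'$, then $|a_\tau-a_{\tau'}|>|h-h'|$ for all
$h\in\HT_\tau(\pi_L)$ and $h'\in\HT_{\tau'}(\pi_L)$.
\end{itemize}
For $j\geq0$ define
\[ \Pi_j=\Ind_L^{F'}(\pi_L\otimes\chi^j). \]
Thus
\begin{equation}\label{local}
\phi_u(\Pi_j)=\bigoplus_{w|u}\Ind_{W_{L_w}}^{W_{F'_u}}
  \bigl(\phi_w(\pi_L)\otimes\phi_w(\chi)^j\bigr)
\end{equation}
and
\begin{equation}\label{weights}
\HT_\tau(\Pi_j)=\coprod_{\tau'|_{F'}=\tau}\bigl(\HT_{\tau'}(\pi_L)+ja_{\tau'}\bigr).
\end{equation}

\begin{prop}\label{family}
The $\Pi_j$ are algebraic and have properties \textup{(2)}, \textup{(3)} and
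\textup{(4)} of Theorem \ref{main}.
\end{prop}

\begin{proof}
Formula \eqref{weights} gives algebraicity, regularity for $j\geq1$, and the
congruence of weights.

Let $j\geq1$, and write $L/F'$ as a tower of cyclic extensions $M'/M$ of prime
degree. Each $\Ind_L^M(\pi_L\otimes\chi^j)$ is regular, because each of its
multisets of weights is contained in one for $\Pi_j$. If
$\Ind_L^{M'}(\pi_L\otimes\chi^j)$ were $\Gal(M'/M)$-invariant, its induction to
$M$ would have repeated weights. Hence cuspidality is preserved at each step,
and (2) follows.

Since $\chi$ is everywhere unramified, (3) follows from \eqref{local} and
Mackey's formula.

Let $S$ consist of the places of $F'$ which divide $l\infty$, or ramify in $L$,
or lie below a place where $\pi_L$ is ramified. If $u\notin S$ has residue
degree $f$ in $L$, then
\[ P_{u,j}(X)=\prod_{w|u}\det\bigl(X^f-\mu(\Frob_w)^j\,
   \phi_w(\pi_L)(\Frob_w)\bigr). \]
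This lies in $\cO[X]$ by (b). As $\mu^{l^k}\equiv1\pmod{l^k}$, we obtain (4).
\end{proof}

\begin{prop}\label{separate}
Suppose that for every $j\geq1$ there is a representation $R_j$ attached to
$\Pi_j$. Then there is a semisimple $\rho:G_L\to GL_n(\Qlbar)$ with
$R_j\cong\Ind_{G_L}^{G_{F'}}(\rho\otimes\mu^j)$ for all $j\geq1$.
\end{prop}

\begin{proof}
For $\gamma\in\Gamma$ let $\mu_\gamma$ be the conjugate of $\mu$ with
$\mu_\gamma(\Frob_w)=\mu(\Frob_{\gamma w})$. The $\mu_\gamma$ are distinct,
because their Hodge--Tate numbers are. They take values in $1+2l\cO$, so they
generate a free abelian group $A$ of finite rank.

Let $\cR$ be the Grothendieck group of representations of $G_L$ over $\Qlbar$.
It has the irreducible representations as a basis, and we write $\supp$ for the
support with respect to this basis. Taking determinants shows that $A$ acts
freely on the basis by twisting. So $\cR$ is a free module over the domain
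$\Z[A]$.

Let $r_j\in\cR$ be the class of $R_j|_{G_L}$, and set
$t(w)=\tr\phi_w(\pi_L)(\Frob_w)$. For each $j\geq1$ and almost all $w$ we have
\[ \tr r_j(\Frob_w)=\sum_{\gamma\in\Gamma}t(\gamma w)\,\mu_\gamma(\Frob_w)^j. \]
Write
\[ Q_\gamma(X)=\prod_{\delta\neq\gamma}(X-\mu_\delta)
   =\sum_{i=0}^{d-1}q_{\gamma,i}X^i, \qquad
   V=\prod_{\gamma}Q_\gamma(\mu_\gamma)\in\Z[A]\setminus\{0\}, \]
and
\[ f_\gamma=\mu_\gamma^{-1}\Bigl(\prod_{\delta\neq\gamma}Q_\delta(\mu_\delta)\Bigr)
   \sum_{i=0}^{d-1}q_{\gamma,i}\,r_{i+1}\in\cR. \]
Then $\tr f_\gamma(\Frob_w)=V(\Frob_w)\,t(\gamma w)$ for almost all $w$. The
Chebotarev density theorem now gives
\begin{equation}\label{identity}
V r_j=\sum_{\gamma\in\Gamma}\mu_\gamma^jf_\gamma\qquad(j\geq1).
\end{equation}

We claim that each $f_\gamma$ is $V$ times the class of a true representation.
Fix a norm on $A\otimes\R$. Define the distance between irreducible
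representations $s$ and $s\otimes\alpha$, with $\alpha\in A$, to be
$\|\alpha\|$, and let different $A$-orbits be infinitely far apart. Choose $D$
so that every element of $A$ occurring in $V$ has norm at most $D$. Since the
$\mu_\gamma$ are distinct, we can fix $j$ so large that the finite sets
$\supp(\mu_\gamma^jf_\gamma)$ are at distance greater than $2D(m+1)$ from one
another.

Divide the set $\supp r_j$, which has at most $m$ elements, into classes for the
equivalence relation generated by having distance at most $2D$. Write
$r_j=\sum_c c$ for the corresponding decomposition. Each $Vc$ is non-zero, and
its support has diameter at most $2D(m+1)$. These supports are disjoint for
different $c$, so each is contained in $\supp(Vr_j)$. By \eqref{identity}, each
is therefore contained in $\supp(\mu_\gamma^jf_\gamma)$ for exactly one
$\gamma$. Let $\rho_\gamma$ be the semisimple representation such that
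$\mu_\gamma^j[\rho_\gamma]$ is the sum of the $c$ belonging to $\gamma$.
Comparing supports in \eqref{identity} gives $V[\rho_\gamma]=f_\gamma$, as
claimed.

Cancelling $V$ in \eqref{identity}, we find that
$r_j=\sum_\gamma\mu_\gamma^j[\rho_\gamma]$ for every $j\geq1$. The zero set of
$V$ on $G_L$ is a finite union of closed subgroups of infinite index. Hence
$\tr\rho_\gamma(\Frob_w)=t(\gamma w)$ for a set of $w$ of density one. It
follows that $\rho_\gamma$ is the conjugate by $\gamma$ of $\rho=\rho_1$, and in
particular that $\dim\rho=n$.

Thus $R_j$ and $\Ind_{G_L}^{G_{F'}}(\rho\otimes\mu^j)$ have the same trace on
$G_L$. Outside $G_L$ both traces vanish, the first by \eqref{local} and
Chebotarev. Both representations are semisimple, so they are isomorphic.
\end{proof}

\begin{cor}\label{limit}
The $\Pi_j$ have property \textup{(5)} of Theorem \ref{main}.
\end{cor}

\begin{proof}
Take $\rho$ from Proposition \ref{separate} and set
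$R_0=\Ind_{G_L}^{G_{F'}}\rho$. Suppose that $R_j$ and $\Pi_j$ are compatible at
$u$ for $1\leq j\leq d$. This holds for almost all $u$, so it is enough to show
that $R_0$ and $\Pi_0$ are compatible at $u$. We use the following observation
twice. If $z_1,\dots,z_d$ are non-zero elements of a field, and
$\sum_ib_iz_i^j=0$ for $1\leq j\leq d$, then $\sum_ib_i=0$. (Collect equal $z_i$
and use the Vandermonde determinant.)

Suppose that $u|l$. For $w|u$ the representation $(\rho\otimes\mu)|_{G_{L_w}}$
is a summand of $R_1|_{G_{L_w}}$. So $\rho|_{G_{L_w}}$ is de Rham, and hence so
is $R_0|_{G_{F'_u}}$. Encode a multiset $H$ of integers by
$\sum_{h\in H}T^h\in\Q(T)$. By \eqref{weights} and its analogue for $R_j$, the
difference between $\HT_\tau(R_j)$ and $\HT_\tau(\Pi_j)$ then has the form
$\sum_{\tau'|_{F'}=\tau}b_{\tau'}(T)\,T^{ja_{\tau'}}$ for all $j\geq0$. The
observation gives $\HT_\tau(R_0)=\HT_\tau(\Pi_0)$ for $\tau$ inducing $u$.

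Now let $u$ be arbitrary. The functor $\WD$ commutes with induction and tensor
products. So by (c), for all $j\geq0$,
\[ \WD(R_j|_{G_{F'_u}})\cong\bigoplus_{w|u}\Ind_{W_{L_w}}^{W_{F'_u}}
   \bigl(\WD(\rho|_{G_{L_w}})\otimes\phi_w(\chi)^j\bigr). \]
Let $N$ denote the monodromy operator, and fix $i\geq0$ and
$\sigma\in W_{F'_u}$. Formation of $\operatorname{im}N^i$ commutes with twisting
and induction. Compare the traces of $\sigma$ on $\operatorname{im}N^i$ in this
formula and in \eqref{local}. If $\sigma$ acts non-trivially on $L$, both are
zero. Otherwise their difference is $\sum_{\gamma\in\Gamma}b_\gamma z_\gamma^j$,
where the $z_\gamma$ are the values at $\sigma$ of the conjugates of the
$\phi_w(\chi)$, and the $b_\gamma$ are independent of $j$. By the observation,
the traces agree for $j=0$.

Finally, a Frobenius semisimple Weil--Deligne representation is determined by
the traces of the Weil group on all the spaces $\operatorname{im}N^i$. Indeed,
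it is a sum of indecomposables, each determined by its length $s$ and the
irreducible representation $r=\operatorname{coker}N$. The quotient
$\operatorname{im}N^i/\operatorname{im}N^{i+1}$ is the sum of the
$r\otimes|\cdot|^i$ over the indecomposables with $s>i$, and these quotients
determine the pairs $(r,s)$. Therefore
$\WD(R_0|_{G_{F'_u}})^{\Fss}\cong\phi_u(\Pi_0)$.
\end{proof}

\section{The general case}

We need a CM field whose Galois group contains $\Gal(E/F)$, and which is
ramified enough for base change to preserve cuspidality.

\begin{lem}\label{aux}
Let $\Gamma$ be a finite soluble group and $\Sigma$ a finite set of rational
primes. There is a CM field $K$, Galois over $\Q$ and containing an imaginary
quadratic field $K_0$, such that:
\begin{itemize}
\item $K$ is unramified above $\Sigma$;
\item $\Gamma$ embeds in $\Gal(K/K_0)$;
\item $K/\Q$ is a tower of cyclic extensions of prime degree, each of which is
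ramified at some finite place.
\end{itemize}
\end{lem}

\begin{proof}
We first construct, by induction on $\#\Gamma$, a totally real Galois extension
$K^+/\Q$ which has the first and third properties and whose Galois group
contains $\Gamma$. If $\Gamma$ is trivial, take $K^+=\Q$. Otherwise let
$B\cong(\Z/q)^r$ be a minimal normal subgroup, with $q$ prime. Let $M$ be the
field already constructed for $\Gamma/B$, and set $G=\Gal(M/\Q)$.

Choose distinct primes $p_1,\dots,p_r\notin\Sigma$, congruent to $1$ modulo $q$,
which split completely in $M$. Choose a place $v_s$ of $M$ above each $p_s$. The
Grunwald--Wang theorem has no exceptional case for characters of prime order
(see \cite[Chapter X]{at}). It provides characters $\eta_s:G_M\to\Z/q$ such that
$\eta_s$ is trivial at the infinite places and the places above $\Sigma$,
ramified at $v_s$, and unramified at every other place above $p_1\cdots p_r$.

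Let $K^+$ be the extension of $M$ cut out by all the $G$-conjugates of the
$\eta_s$. It is totally real, Galois over $\Q$ and unramified above $\Sigma$. At
each place $gv_s$, with $g\in G$, exactly one of these conjugates is ramified.
So adjoining them one at a time extends the tower for $M$ in the required way.
For the same reason $\Gal(K^+/M)$ is a free $(\Z/q)[G]$-module of rank $r$. Such
a module has trivial $H^2$, so $\Gal(K^+/\Q)$ is the wreath product $B\wr G$. By
the Kaloujnine--Krasner theorem,
\[ \Gamma\hookrightarrow B\wr(\Gamma/B)\hookrightarrow B\wr G. \]
This completes the induction.

Now choose a prime $p\equiv3\pmod4$ which is not in $\Sigma$ and is unramified
in $K^+$. Take $K_0=\Q(\sqrt{-p})$ and $K=K^+K_0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $\Gamma=\Gal(E/F)$, and let $\widetilde E$ be the normal closure of
$EF^{\rm av}$ over $\Q$. Let $\Sigma$ consist of the primes which ramify in
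$\widetilde E$ or lie below a place where $\pi$ is ramified. Take $K$, $K_0$ and
$\kappa:\Gamma\hookrightarrow\Gal(K/K_0)$ from Lemma \ref{aux}. The field
$K\cap\widetilde E$ is unramified at every prime, so it is $\Q$. Hence $L=EK$ is
a soluble Galois extension of $F$, with
\[ \Gal(L/F)=\Gamma\times\Gal(K/\Q). \]
Let $F'$ be the fixed field of
$\Delta=\{(\gamma,\kappa(\gamma)):\gamma\in\Gamma\}$. It contains $K_0$, so it
is totally imaginary. Since $\Delta$ meets both factors trivially,
\[ L=F'E=F'K. \]
Since $\Delta$ surjects onto $\Gamma$, we have $F'\cap E=F$. As
$L\cap\widetilde E=E$, it follows that $F'$ is linearly disjoint from
$\widetilde E$ over $F$. In particular $L=E\otimes_FF'$.

We claim that $\pi_L=\BC_{L/E}(\pi)$ is cuspidal. Composing the tower of Lemma
\ref{aux} with $E$ writes $L/E$ as a tower of cyclic extensions $M'/M$ of prime
degree. Each is ramified at a place whose residue characteristic is not in
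$\Sigma$. At that place $\BC_{M/E}(\pi)$ is unramified, while its twist by a
non-trivial character of $\Gal(M'/M)$ is ramified. The claim follows from (a).
Clearly $\pi_L$ is also regular algebraic.

We may therefore apply Section 2 to $L/F'$, $K$ and $\pi_L$. Proposition
\ref{family} and Corollary \ref{limit} give properties (2)--(5). Since
$L=E\otimes_FF'$, Mackey's formula shows that the local parameters of
$\Pi_0=\Ind_L^{F'}\BC_{L/E}(\pi)$ are the restrictions of those of
$\Ind_E^F\pi$. This is property (1).
\end{proof}

\end{document}
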